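\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\odd}{\mathbb O}
\newcommand{\cusp}{\mathbb S}
\newcommand{\V}{{\mathbf V}}
\newcommand{\W}{{\mathbf W}}
\newcommand{\U}{{\mathbf U}}
\newcommand{\cp}{\,\underline{\circ}\,}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}

\title[Period polynomials and the maximum principle]{Totally odd multiple zeta values, period polynomials and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs that restricted even period polynomials produce left annihilators of Tasaka's matrix $E_{N,r}$, and that they do so injectively when $r=3$ or $N<3r+30$.
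In depth $3$ the maximum modulus principle replaces the cohomology of ${\rm GL}_3(\Z)$.
For Brown's matrix $C_{N,4}$ we obtain Tasaka's upper bound on the rank when $N\le40$, and the same bound with an error $O(N^2\log N)$ in general.
We do not reach the full strength of Tasaka's statements.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A multiple zeta value
\[ \zeta(n_1,\ldots,n_r)=\sum_{0<k_1<\cdots<k_r}k_1^{-n_1}\cdots k_r^{-n_r}, \]
taken modulo lower depth and modulo $\zeta(2)$, is called totally odd if every $n_i$ is odd and at least $3$.
To these values, in weight $N=\sum n_i$ and depth $r$, Brown \cite[\S10]{B} attached a square integer matrix $C_{N,r}$.
Its rank should be the dimension of the space they span, and he conjectured that
\begin{equation}\label{conj}
1+\sum_{N,r>0}\rank C_{N,r}\,x^Ny^r\stackrel{?}{=}\frac1{1-\odd(x)y+\cusp(x)y^2},
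\end{equation}
where $\odd(x)=\frac{x^3}{1-x^2}$ and $\cusp(x)=\frac{x^{12}}{(1-x^4)(1-x^6)}$.

Tasaka \cite{T1} studied \eqref{conj} through a right factor $E_{N,r}$ of $C_{N,r}$ and a space $\W_{N,r}$ of polynomials in $r$ variables which are restricted even period polynomials in the first two (see \S2).
We write $\ker$ for the space of left annihilators, and compare power series coefficientwise.
His two main statements are the following.
\begin{itemize}
\item[(A)] $\ker E_{N,2}=\W_{N,2}$, and for $r\ge3$ the map $F_{N,r}=E_{N,r}-\id$ sends $\W_{N,r}$ injectively into $\ker E_{N,r}$.
\item[(B)] $\sum_N\rank C_{N,4}\,x^N\le\odd^4-3\odd^2\cusp+\cusp^2$.
\end{itemize}

The case $r=2$ of (A) is due to Baumard and Schneps \cite{BS}.
The proof of injectivity in \cite{T1}, on which the proof of (B) there depends, has a gap (see \cite{DMNW,L2}), and \cite{DMNW} lists the injectivity as an open problem.
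Li \cite{L1} proved it for $r=3$.
His results in depth $3$ rest on a theorem of Goncharov \cite{G} which is proved with the cohomology of ${\rm GL}_3(\Z)$.
Dietze, Manai, N\"obel and Wagner \cite{DMNW} shortened the deduction of (B) from (A).
They also report that a later note of Tasaka \cite{T2} establishes the upper bound in \eqref{conj} in every depth, without settling (A).
We do not use that note.

Our first result contains all the cases of (A) that we know to have been proved, and a further range of weights in every depth.

\begin{theorem}\label{main1}
(1) We have $\ker E_{N,2}=\W_{N,2}$.\\
(2) For every $r\ge3$, the map $F_{N,r}$ sends $\W_{N,r}$ into $\ker E_{N,r}$.\\
(3) This map is injective on $\W_{N,r}$ if $r=3$, and also if $N<3r+30$.
\end{theorem}

Our second result concerns (B).
Let $\beta_N$ be the coefficient of $x^N$ on its right-hand side, so that $\beta_N\sim\frac{19}{1728}N^3$ for even $N$.

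\begin{theorem}\label{main2}
(1) We have $\sum_N\rank C_{N,3}\,x^N\le\odd^3-2\odd\cusp$.\\
(2) For $N\le40$ we have $\rank C_{N,4}\le\beta_N$.\\
(3) As $N\to\infty$ we have $\rank C_{N,4}\le\beta_N+O(N^2\log N)$.
\end{theorem}

\emph{These results fall short of a simpler proof of {\rm(A)} and {\rm(B)} at full strength.}
We do not prove the injectivity when $r\ge4$ and $N\ge3r+30$, and we have not removed the error term in Theorem~\ref{main2}~(3).
The gain is in the proofs.
Theorem~\ref{main1} uses no result on modular forms, motives or arithmetic groups, and Theorem~\ref{main2} needs in addition only the classical dimension formula \eqref{ES}.

The main new step is a half-page proof of the fact about three variables which has so far been taken from Goncharov's theorem (Proposition~\ref{three}).
Among any three points of the unit circle there are two, $x$ and $y$, with $|x-y|\le1$ or $|x+y|\le1$.
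For this pair the period relation does not leave the unit polydisc, so the maximum principle applies.
The same observation gives Theorem~\ref{main2}~(3).
Related systems of relations in three variables appear in recent work of Bachmann and van Ittersum \cite{BI} and of Ilin and Ono \cite{IO}.

Section~2 fixes the notation.
Theorem~\ref{main1} is proved in Section~3 and Theorem~\ref{main2} in Section~4, which ends with a remark on what is missing for (B).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

\subsection{Notations}

Let $T=\bigoplus_{r\ge0}\Q[x_1,\ldots,x_r]$ be the tensor algebra of $\Q[x]$, with product $\otimes$ and unit $\mathbf 1$.
The monomial $x_1^{n_1-1}\cdots x_r^{n_r-1}$ has weight $\sum n_i$ and depth $r$.
Put $\V=x^2\Q[x^2]$.
The monomials of $\V^{\otimes r}$ correspond to the totally odd indices, and the weight series of $\V^{\otimes r}$ is $\odd^r$.
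We identify a row vector indexed by totally odd indices with the polynomial having these coefficients.

The space $\W$ of restricted even period polynomials consists of those $w\in\V^{\otimes2}$ with
\begin{equation}\label{per}
w(x,y)=w(x-y,y)-w(x-y,x).
\end{equation}
The right-hand side changes sign when $x$ and $y$ are exchanged.
So $w$ is antisymmetric, and \eqref{per} can be rewritten as
\begin{equation}\label{cyc}
w(a,b)+w(b,c)+w(c,a)=0\qquad(a+b+c=0).
\end{equation}
We denote by $\W_{N,r}$ the part of weight $N$ in $\W\otimes\V^{\otimes(r-2)}$.
By the Eichler--Shimura--Manin theorem (see \cite[\S5]{GKZ}), $\W_{N,2}$ has the same dimension as the space of cusp forms of weight $N$ for ${\rm SL}_2(\Z)$, that is,
\begin{equation}\label{ES}
\sum_N\dim\W_{N,2}\,x^N=\cusp(x).
\end{equation}

\begin{lemma}\label{div}
If $w\in\W$ is divisible by $y^{2b}$, then it is divisible by $(xy)^{2b}(x^2-y^2)^{2b+1}$.
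\end{lemma}

\begin{proof}
By antisymmetry $w=x^{2b}v(x,y)$ for a polynomial $v$.
Then \eqref{per} reads $w=(x-y)^{2b}\big(v(x-y,y)-v(x-y,x)\big)$, which is divisible by $(x-y)^{2b+1}$.
Since $w$ is even in $y$, it is also divisible by $(x+y)^{2b+1}$.
\end{proof}

\subsection{The Ihara action and the matrices $E_{N,r}$ and $C_{N,r}$}

For $f\in\V$, let $D_f$ be the derivation of $T$ given on $g\in\Q[x]$ by
\[ (D_fg)(x_1,x_2)=f(x_1-x_2)\big(g(x_1)-g(x_2)\big). \]
Brown's formula for the linearised Ihara action of $f$ (\cite[\S6]{B}, \cite[\S3.1]{T1}) is then
\[ f\cp g=f\otimes g+D_fg\qquad(g\in T). \]
Let $\Pi:T\to\bigoplus_r\V^{\otimes r}$ be the algebra homomorphism which deletes every monomial having an odd or zero exponent.
Put $\rho_f(g)=\Pi(f\cp g)$.
By definition, $E_{N,r}$ and $C_{N,r}$ are the matrices, in weight $N$, of the endomorphisms
\begin{align*}
E(f_1\otimes\cdots\otimes f_r)&=\rho_{f_1}(f_2\otimes\cdots\otimes f_r),\\
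C(f_1\otimes\cdots\otimes f_r)&=\Pi\big(f_1\cp(f_2\cp\cdots(f_{r-1}\cp f_r)\cdots)\big)
\end{align*}
of $\V^{\otimes r}$.
Their left annihilators form the kernels of these maps.
We put $F=E-\id$.

The kernel of $\Pi$ is the ideal generated by the depth one elements $x^k$ with $k$ zero or odd.
It is stable under $D_f$, because $D_fx^0=0$ and $D_fx^k$ has only terms of odd degree when $k$ is odd.
Hence $\rho_f\Pi=\rho_f$, and
\begin{equation}\label{C}
C(f_1\otimes\cdots\otimes f_r)=\rho_{f_1}\cdots\rho_{f_r}(\mathbf 1).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The matrix $E_{N,r}$ and even period polynomials}

\subsection{Depth two}

The following is a condensed form of the argument in \cite[\S3.3]{T1}.

\begin{proof}[Proof of Theorem~\ref{main1} (1)]
For $p\in\V^{\otimes2}$ put
\[ G(x,y)=p(x,y)+p(x-y,x)-p(x-y,y). \]
Then $E(p)=\Pi G$, while $p\in\W$ means $G=0$.
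So we must show that $\Pi G=0$ implies $G=0$.

As $G-p$ is antisymmetric, so is $p=-\Pi(G-p)$.
It follows that $G(x,x-y)=-G(x,y)$ and $G(x,0)=G(0,y)=0$.
Every monomial of $G$ has even degree, so $\Pi G=0$ now says that $G$ is odd in each variable.
Therefore $G(x,y+x)=-G(x,-y)=G(x,y)$.
A periodic polynomial is constant, and so $G(x,y)=G(x,0)=0$.
\end{proof}

\subsection{Left annihilators in every depth}

The next lemma expresses the quadratic relations of Ihara and Takao (see \cite{S}).
That they imply Theorem~\ref{main1}~(2) was noticed by Li \cite{L2}, and formula \eqref{F} is in \cite{DMNW,L2}.
We check both directly.

\begin{lemma}\label{rel}
Let $w=\sum_if_i\otimes h_i\in\W$ and $g\in\V^{\otimes s}$, $s\ge0$.
Then $\sum_i\rho_{f_i}\rho_{h_i}(g)=0$, and
\begin{equation}\label{F}
F(w\otimes g)=-\sum_if_i\otimes\rho_{h_i}(g)=-(\id\otimes E)(w\otimes g).
\end{equation}
\end{lemma}

\begin{proof}
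We omit the index $i$.
Equation \eqref{per} says that $\sum D_fh=-w$.
By the Leibniz rule and the antisymmetry of $w$,
\begin{equation}\label{leib}
\sum D_f(h\otimes g)=-w\otimes g-\sum f\otimes D_hg=-\sum f\otimes(h\cp g).
\end{equation}
Applying $\Pi$ gives \eqref{F}.

Equation \eqref{leib} also gives $\sum f\cp(h\cp g)=\sum D_fD_hg$.
The operator $\sum D_fD_h=\frac12\sum[D_f,D_h]$ is a derivation, so it suffices to show that it kills each $u\in\Q[x]$.
With $u_j=u(x_j)$ and $(a,b,c)=(x_1-x_2,x_2-x_3,x_3-x_1)$ we have
\begin{align*}
\sum D_fD_hu&=w(a,c)(u_1-u_3)-w(a,b)(u_2-u_3)\\
&\qquad+w(b,a)(u_1-u_2)-w(b,c)(u_1-u_3)\\
&=(u_3-u_1)\big(w(a,b)+w(b,c)+w(c,a)\big),
\end{align*}
which vanishes by \eqref{cyc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1} (2)]
By Lemma~\ref{rel},
\[ E\big(F(w\otimes g)\big)=-\sum_i\rho_{f_i}\rho_{h_i}(g)=0.\qedhere \]
\end{proof}

\subsection{The maximum principle}

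\begin{proposition}\label{three}
We have $(\W\otimes\V)\cap(\V\otimes\W)=0$.
\end{proposition}

\begin{proof}
Suppose that $p(x,y,z)\ne0$ lies in the intersection.
It is antisymmetric in all three variables.
By Lemma~\ref{div},
\[ q=\frac{p}{(xyz)^2(x^2-y^2)^2} \]
is a polynomial which vanishes where $x^2=y^2$.
Multiply $p$ by a real number so that the maximum of $|q|$ on the closed unit polydisc in $\C^3$ is $1$.
By antisymmetry, on this polydisc
\begin{equation}\label{bound}
|p(x,y,z)|\le|xyz|^2\min\big(|x^2-y^2|,\,|x^2-z^2|,\,|y^2-z^2|\big)^2.
\end{equation}

By the maximum principle there is a point with $|x|=|y|=|z|=1$ and $|q|=1$.
At this point $|p|=|x^2-y^2|^2\neq0$, so \eqref{bound} shows that $x^2,y^2$ are a nearest pair among $x^2,y^2,z^2$.
Change the sign of $y$ if necessary, so that the angle $\alpha>0$ between $x$ and $y$ is at most $\pi/2$.
The points $x^2$ and $y^2$ lie at angle $\alpha$ on either side of $xy$, and $z^2$ is at angle at least $2\alpha$ from both.
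So the angle $\psi\in[0,\pi]$ between $z^2$ and $xy$ is at least $3\alpha$.
In particular $\alpha\le\pi/3$.

Put $d=x-y$ and $\delta=|d|^2=2-2\cos\alpha$.
Then $0<\delta\le1$, $d^2=-\delta xy$ and $|x^2-y^2|^2=\delta(4-\delta)$.
Since $|d|\le1$, we may apply \eqref{bound} to both terms on the right of \eqref{per}:
\begin{equation}\label{key}
\delta(4-\delta)=|p(x,y,z)|\le|p(d,y,z)|+|p(d,x,z)|\le2\delta\,|d^2-z^2|^2.
\end{equation}
On the other hand $2\cos3\alpha=2-9\delta+6\delta^2-\delta^3$, so
\begin{align*}
|d^2-z^2|^2&=1+\delta^2+2\delta\cos\psi\le1+\delta^2+2\delta\cos3\alpha\\
&=(1-\delta)^2(1+4\delta-\delta^2)\le\tfrac14(2-2\delta)^2(1+4\delta)\le\tfrac14\big(\tfrac53\big)^3<\tfrac32,
\end{align*}
by the inequality of arithmetic and geometric means.
Now \eqref{key} gives $4-\delta<3$, which contradicts $\delta\le1$.
\end{proof}

\subsection{Injectivity}

In the second half of the next proof we reduce the Ihara action modulo a prime until it becomes concatenation.
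Deligne \cite{D} used this device for multiple zeta values at roots of unity.

\begin{proof}[Proof of Theorem~\ref{main1} (3)]
Let $p\in\W_{N,r}$ satisfy $F(p)=0$.
By \eqref{F} we have $(\id\otimes E)(p)=0$.
If $r=3$, then $p\in\V\otimes\W$ by Theorem~\ref{main1}~(1), and $p=0$ by Proposition~\ref{three}.

Now let $N<3r+30$, and suppose that $p\neq0$.
The coefficient $q(x_2,\ldots,x_r)$ of the highest power of $x_1$ in $p$ is nonzero and satisfies $E(q)=0$.
Let $x_2^{2b}\mu(x_3,\ldots,x_r)$ be a monomial of $q$.
The coefficient of $\mu$ in $p$ is a nonzero homogeneous element of $\W$.
Its term of highest degree in $x_1$ has degree $2b$ in $x_2$, so it is divisible by $x_2^{2b}$.
By Lemma~\ref{div} its weight is at least $8b+4$.
Hence $N\ge8b+4+3(r-2)$, which forces $b\le3$.
After scaling we may therefore write
\[ q=x^2\otimes g_1+x^4\otimes g_2+x^6\otimes g_3, \]
where the $g_b$ have integer coefficients, not all divisible by $3$.

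For $f=x^2,x^4,x^6$, the part of $f(x-y)$ that is even in both variables is congruent to $f(x)+f(y)$ modulo $3$, because $\binom42=6$ and $\binom62=\binom64=15$.
So $\Pi D_fg\equiv g\otimes f-f\otimes g$ for monomials $g\in\V$.
Both sides are derivations, so the same holds for monomials $g\in\V^{\otimes s}$, and $\rho_f(g)\equiv g\otimes f$.
Thus
\[ 0=E(q)\equiv g_1\otimes x^2+g_2\otimes x^4+g_3\otimes x^6\pmod 3, \]
and every $g_b$ is divisible by $3$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{main2}}

\subsection{The bounds that follow from injectivity}

This deduction is essentially the one in \cite{DMNW,L2}.

\begin{proof}[Proof of Theorem~\ref{main2} (1) and (2)]
Let $B_r=C(\V^{\otimes r})$, and let $b_r=\sum_N\rank C_{N,r}\,x^N$ be its weight series.
By \eqref{C}, $E$ maps $\V\otimes B_{r-1}$ onto $B_r$.
By Lemma~\ref{rel}, $F$ maps $\W\otimes B_{r-2}$ into the kernel of this surjection.
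So
\[ b_r\le\odd\,b_{r-1}-\cusp\,b_{r-2} \]
in each weight $N$ for which $F$ is injective on $\W_{N,r}$.
We have $b_1=\odd$, and $b_2=\odd^2-\cusp$ by Theorem~\ref{main1}~(1) and \eqref{ES}.
Theorem~\ref{main1}~(3) now gives $b_3\le\odd^3-2\odd\cusp$ in all weights, and
$b_4\le\odd(\odd^3-2\odd\cusp)-\cusp(\odd^2-\cusp)$ in weights $N<42$.
\end{proof}

\subsection{Period polynomials on the torus}

From now on the coefficients are complex.
We give $\V^{\otimes r}$ the inner product of $L^2$ of the unit torus, for which the monomials are orthonormal.
Call two points $x,y$ of the unit circle \emph{close} if $|x-y|\le1$ or $|x+y|\le1$, and let $\chi(x,y)$ be the indicator function of this condition.
It says that the angle between $x^2$ and $y^2$ is at most $2\pi/3$.
So among any three points two are close.

The next lemma says that most period polynomials are small at close pairs.
We count the exceptions by a trace, as is usual for concentration operators (compare \cite{La}).

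\begin{lemma}\label{small}
There are subspaces $\U_n\subset\W_{n,2}$ of codimension $O(\log n)$ such that $\|\chi w\|\le\frac1{10}\|w\|$ for all $w\in\U=\bigoplus_n\U_n$.
\end{lemma}

\begin{proof}
Let $w\in\W_{n,2}$ have norm $1$.
By the Cauchy--Schwarz inequality, $|w|^2\le n$ on the torus.
If $|y|=1$ and $\delta=|d|^2<1$, the same inequality gives $|w(d,y)|^2\le\sum_{k\ge1}\delta^{2k}\le1/(1-\delta)$.
Hence, by \eqref{per}, if $x$ and $\pm y$ make an angle $\alpha<\pi/3$, then
\[ |w(x,y)|^2\le\min\Big(n,\frac4{2\cos\alpha-1}\Big). \]
For an orthonormal basis $(w_j)$ of $\W_{n,2}$, the sum $\sum_j|w_j(x,y)|^2$ is the maximum of $|w(x,y)|^2$ over $\|w\|=1$.
So the nonnegative Hermitian form $\|\chi w\|^2$ on $\W_{n,2}$ has trace at most
\[ \frac2\pi\int_0^{\pi/3}\min\Big(n,\frac4{2\cos\alpha-1}\Big)\,d\alpha=O(\log n). \]
Only $O(\log n)$ of its eigenvalues can exceed $\frac1{100}$.
Let $\U_n$ be the span of the remaining eigenvectors.
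Since $\chi(tx,ty)=\chi(x,y)$ for $|t|=1$, different weights are orthogonal for this form, and the inequality extends to the direct sum.
\end{proof}

\begin{lemma}\label{angle}
For $u\in\U\otimes\V$ and $v\in\V\otimes\U$ we have $|\langle u,v\rangle|\le\frac7{10}\|u\|\,\|v\|$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the part of the torus where neither $x_1,x_2$ nor $x_2,x_3$ are close.
On $\Omega$ the points $x_1,x_3$ are close, so $\Omega$ is disjoint from its image under $x_1\leftrightarrow x_2$.
This exchange preserves $|u|$, and therefore $\int_\Omega|u|^2\le\frac12\|u\|^2$.
In the same way $\int_\Omega|v|^2\le\frac12\|v\|^2$.
Thus $\int_\Omega|uv|\le\frac12\|u\|\,\|v\|$.
The complement of $\Omega$ is the union of the sets $\chi(x_1,x_2)=1$ and $\chi(x_2,x_3)=1$.
By Lemma~\ref{small}, each contributes at most $\frac1{10}\|u\|\,\|v\|$ to $\int|uv|$.
\end{proof}

\subsection{The bound in large weight}

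\begin{proof}[Proof of Theorem~\ref{main2} (3)]
By \eqref{C} and Lemma~\ref{rel}, the kernel of $C$ on $\V^{\otimes4}$ contains
\[ X_1=\U\otimes\V\otimes\V,\qquad X_2=\V\otimes\U\otimes\V,\qquad X_3=\V\otimes\V\otimes\U. \]
The orthogonal projections $P_1,P_3$ onto $X_1,X_3$ commute, and $X_1\cap X_3=\U\otimes\U$.
Let $p\in X_2\cap(X_1+X_3)$.
Lemma~\ref{angle}, integrated over the remaining variable, shows that $P_1p$ and $P_3p$ have norm at most $\frac7{10}\|p\|$.
Since $(1-P_1)(1-P_3)p=0$, we get
\[ \|p\|^2=\|P_1p\|^2+\|P_3p\|^2-\|P_1P_3p\|^2\le\tfrac{98}{100}\|p\|^2, \]
so $p=0$.
If $\mathbb U\le\cusp$ is the weight series of $\U$, that of $X_1+X_2+X_3$ is therefore $3\odd^2\mathbb U-\mathbb U^2$.
Hence
\[ b_4\le\odd^4-3\odd^2\cusp+\cusp^2+3\odd^2(\cusp-\mathbb U). \]
By Lemma~\ref{small}, the coefficient of $x^N$ in the last term is $O(N^2\log N)$.
\end{proof}

{\it Remark}.
The same count would give (B) exactly if one knew that
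\begin{equation}\label{missing}
(\V\otimes\W\otimes\V)\cap(\W\otimes\V\otimes\V+\V\otimes\V\otimes\W)=0.
\end{equation}
Given Proposition~\ref{three}, this is the depth $4$ part of the Koszul property studied by Enriquez and Lochak \cite{EL}.
We have not proved \eqref{missing}, and it does not follow from Proposition~\ref{three} by linear algebra alone.
To see this, replace $\V$ by a symplectic space of dimension $4$, and $\W$ by the five-dimensional kernel of the symplectic form on $\Lambda^2\V$.
The analogue of Proposition~\ref{three} holds, since contraction with the form is injective on $\Lambda^3\V$.
But the quotient of the tensor algebra by the ideal generated by $\W$ maps onto the enveloping algebra of the Heisenberg Lie algebra, whose Hilbert series is $(1-y)^{-4}(1-y^2)^{-1}$.
Its dimension in degree $4$ is thus at least $46$, whereas \eqref{missing} would give $4^4-3\cdot4^2\cdot5+5^2=41$.

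%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
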